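\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The Cousin problem and interpolation]{The first Cousin problem and interpolation for vector-valued quasianalytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D60, 46E10, 46E40. Secondary 46A63, 46M18.}
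\keywords{Cousin problem; Quasianalytic classes; Vector-valued interpolation; Linear topological invariants}
\begin{abstract}
Let $F$ be a countable projective limit of complete $(DF)$-spaces. We show that the first Cousin problem for $F$-valued functions of a quasianalytic class is solvable if and only if every sequence in $F$ can be interpolated in that class. For Roumieu classes and ultrabornological $(PLS)$-spaces this is equivalent to an explicit inequality between dual norms.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mathcal F$ be a sheaf of vector spaces on $\R^d$ and let $\mathcal M=\{\Omega_i: i\in I\}$ be an open covering of an open set $\Omega$. The data of the first Cousin problem are sections $\varphi_{i,j}$ over $\Omega_i\cap\Omega_j$ with $\varphi_{i,j}+\varphi_{j,k}+\varphi_{k,i}=0$ on all triple intersections. A solution consists of sections $\varphi_i$ over $\Omega_i$ with
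\begin{equation}\label{cousin}
\varphi_{i,j}=\varphi_j-\varphi_i,\qquad i,j\in I.
\end{equation}
Solvability for all data means that $H^1(\mathcal M,\mathcal F)=0$. For smooth functions a partition of unity gives a solution, whatever the space of values. Quasianalytic classes contain no partitions of unity, and there the answer depends on the space of values.

Write $\E^*(\cdot\,;F)$ for the sheaf of $F$-valued quasianalytic functions of Beurling type, $*=(M_p)$, or of Roumieu type, $*=\{M_p\}$. Debrouwere and Vindas \cite{DV} solved the Cousin problem for this sheaf, assuming the condition $(M.2)'$ of stability under derivatives, in three cases:
\begin{itemize}
\item[(a)] $*=(M_p)$ and $F$ is a Fr\'echet space;
\item[(b)] $*=\{M_p\}$ and $F$ is a $(DFS)$-space whose dual has $(\underline{DN})$;
\item[(c)] $*=\{p!\}$ and $F$ is a $(PLS)$-space with the dual interpolation estimate for small theta.
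\end{itemize}
Case (b) is used in the non-linear theory of infrahyperfunctions \cite{DVV}. The proofs of (b) and (c) rest on work of Bonet and Doma\'nski \cite{BD07,Dom}. Debrouwere \cite{Deb} later established the dual interpolation estimate for the Roumieu spaces defined by weight functions, which is the ingredient needed to carry (c) over to those classes. All of these conditions on $F$ are sufficient ones, and none of them involves the weight.

Our aim is to find conditions that are both necessary and sufficient. We allow $F$ to be any countable projective limit of complete $(DF)$-spaces, which includes all Fr\'echet spaces and all $(PLS)$-spaces, and we do not assume $(M.2)'$. The main result, Theorem \ref{main}, says that \emph{the Cousin problem in $\E^*(\cdot\,;F)$ is always solvable if and only if for every sequence $(y_n)_{n\geq1}$ in $F$ there is $\gamma\in\E^*(\R;F)$ with $\gamma(n)=y_n$}. In that case the higher cohomology vanishes as well. Otherwise, every non-empty open set, in every dimension, carries an unsolvable Cousin problem.

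We also evaluate this criterion. For Roumieu classes and ultrabornological $(PLS)$-spaces it is equivalent to an inequality that we call $(A_{\{M_p\}})$. For a $(DFS)$-space with dual norms $\|\cdot\|^*_N$, it asks for an $N$ such that for every $L$ there are $K,H,C$ with
$$
\|\cdot\|^*_L\leq C\big(e^{r}\|\cdot\|^*_N+e^{-p}\|\cdot\|^*_K\big)\qquad\text{whenever }\sum_{p<j\leq r}\frac{M_{j-1}}{M_j}\geq H.
$$
For Beurling classes the analogous inequality is necessary. It is sufficient for K\"othe co-echelon $(DFS)$-spaces, but we show that it is not sufficient for all $(DFS)$-spaces. In general, therefore, our Beurling criterion remains the interpolation property itself.

It follows that each space in (a), (b), or (c) is admissible for \emph{every} class of either type. In particular, the Roumieu problem is solvable for all Fr\'echet spaces. It also follows that $(\underline{DN})$ is not necessary in (b) as soon as $p!\prec M_p$.

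Sections \ref{sect-lcs} and \ref{sect-spaces} contain preliminaries on locally convex spaces and on the function spaces. In Section \ref{sect-dec} we construct a substitute for multiplication by a cut-off function. Interpolation is studied in Section \ref{sect-int} and the Cousin problem in Section \ref{sect-Cousin}.

Several ideas come from earlier work. The use of Gaussian regularizations of cut-off functions together with a frequency decomposition goes back to H\"ormander \cite{Hor85}; see also \cite{HM}. Bonet, Doma\'nski, and Vogt \cite{BDV} solved the real analytic interpolation problem for $(DF)$-spaces, where the answer is $(\underline{DN})$ for the dual. Our inequalities are modelled on the conditions $(PA)$ and $(\underline{PA})$ of \cite{BD08}, and we prove their necessity by a method of Bang \cite{Bang}.

\section{Projective limits of $(DF)$-spaces}\label{sect-lcs}
All locally convex spaces (l.c.s.) are complex and Hausdorff. A \emph{disc} is a closed, bounded, absolutely convex set. A disc $B$ in a sequentially complete l.c.s.\ is the unit ball of a Banach space $X_B$.

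By a $(PDF)$\emph{-space} we mean a projective limit $F=\varprojlim_{i\geq1}F_i$ of complete $(DF)$-spaces. We write $\pi_i:F\to F_i$ and $\pi^j_i:F_j\to F_i$ for the canonical mappings. In each $F_i$ we fix a fundamental sequence of discs $(B_{i,N})_{N\geq1}$ with $2B_{i,N}\subseteq B_{i,N+1}$, and we put
$$
\|y'\|^*_{j,L}=\sup\{|\langle y',\pi^j_iy\rangle|: y\in B_{j,L}\},\qquad y'\in F_i',\ j\geq i.
$$
If the $F_i$ are $(DFS)$-spaces, $F$ is a $(PLS)$\emph{-space}. In that case we always take the spectrum reduced, that is, each $\pi_i$ has dense range.

The following lemma is a variant of De Wilde's lifting theorem \cite{DeWilde}.

\begin{lemma}\label{lifting}
Let $Y$ be a sequentially complete l.c.s.\ and let $D_{i,N}\subseteq Y$, $i,N\geq1$, be closed absolutely convex sets with $2D_{i,N}\subseteq D_{i,N+1}$. Call a set \emph{dominated} if for every $i$ it lies in some $D_{i,N}$, and assume that dominated sets are bounded. Put $E=\bigcap_i\bigcup_ND_{i,N}$. Let $G$ be a Fr\'echet space, and let $T:Y\to Z$ and $S:G\to Z$ be continuous linear mappings into a l.c.s.\ with $S(G)\subseteq T(E)$. Then for every null sequence $(z_k)$ in $G$ there is a dominated sequence $(\gamma_k)$ with $T\gamma_k=Sz_k$.
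\end{lemma}
\begin{proof}
By Baire's theorem we can choose $N_1,N_2,\ldots$ such that the absolutely convex sets $V_l=S^{-1}(T(C_l))$ are non-meagre, where $C_l=E\cap D_{1,N_1}\cap\dots\cap D_{l,N_l}$ and $l\geq0$. Each $\overline{V_l}$ is then a neighborhood of zero. Given $z\in\frac12\overline{V_l}$, choose successively $v_s\in V_{l+s-1}$ such that the remainders $z-\sum_{s=1}^t2^{-s}v_s$ lie in $2^{-t-1}\overline{V_{l+t}}$ and tend to zero. Write $Sv_s=Tu_s$ with $u_s\in C_{l+s-1}$. The sequence $(u_s)$ is dominated, so $u=\sum_{s\geq1}2^{-s}u_s$ converges and belongs to $C_l$. Since $Tu=Sz$, we have $z\in V_l$.

Thus $V_l$ is a neighborhood of zero. Hence $z_k\in V_{l(k)}$ with $l(k)\to\infty$, and we may take $\gamma_k\in C_{l(k)}$.
\end{proof}

We also need the following results of Palamodov, Retakh, Vogt, and Wengenroth.

\begin{proposition}[{\cite[Thm.\ 3.2.9, Thm.\ 3.2.18, Cor.\ 3.3.10]{Wen}}]\label{ub}
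A $(PLS)$-space $F$ is ultrabornological if and only if
$$
\forall i\ \exists j\geq i\ \forall k\geq j\ \exists N\ \forall L\ \exists K,C:\quad \|\cdot\|^*_{j,L}\leq C(\|\cdot\|^*_{i,N}+\|\cdot\|^*_{k,K})\ \text{ on }F_i'.
$$
In that case, for every $i$ there are $j\geq i$ and $N$ such that
\begin{equation}\label{retakh}
\pi^j_i(F_j)\subseteq\pi_i(F)+B_{i,N}.
\end{equation}
\end{proposition}

\begin{lemma}\label{bddretakh}
Let $F$ be a $(PLS)$-space and let $i,j,N$ satisfy \eqref{retakh}. For every bounded set $B\subset F_j$ there are a disc $D\subset F$ and $C>0$ with $\pi^j_i(B)\subseteq\pi_i(D)+CB_{i,N}$.
\end{lemma}
\begin{proof}
The set $B$ is relatively compact in some $G=X_{B_{j,L}}$. Hence $B\subseteq\{\sum c_kz_k:\sum|c_k|\leq1\}$ for a null sequence $(z_k)$ in $G$. Apply Lemma \ref{lifting} with $Y=F\times X_{B_{i,N}}$, $D_{l,K}=\pi_l^{-1}(B_{l,K})\times2^KB_{i,N}$, $T(y,x)=\pi_iy+x$, and $S=\pi_i^j$.
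\end{proof}

\section{Spaces of vector-valued quasianalytic functions}\label{sect-spaces}
Let $(M_p)_{p\in\N}$ be a positive sequence with $M_0=1$ and put $m_p=M_p/M_{p-1}$. The symbol $*$ stands for $(M_p)$ or $\{M_p\}$. Where the two cases differ, the Roumieu version is given in parentheses. Our standing assumptions are:
\begin{itemize}
\item $(m_p)$ is non-decreasing;
\item $\sum_p1/m_p=\infty$;
\item $p!=O(h^pM_p)$ for every (for some) $h>0$.
\end{itemize}
These are the conditions $(M.1)$, $(QA)$, and $(NA)$ (respectively $(NE)$) of \cite{DV}. The Beurling version of the last one is also written $p!\prec M_p$. They imply that $M_jM_l\leq M_{j+l}$ and that $m_p\geq M_p^{1/p}\geq c_0p$ for some $c_0>0$. In the Beurling case $m_p/p\to\infty$.

For $p,r\in\N$ we set
$$
\Lambda(p,r)=\sum_{p<j\leq r}\frac1{m_j}.
$$
For $p\leq r$ we have
\begin{equation}\label{Lambda}
\Lambda(p,r)\leq\frac{r-p}{m_{p+1}}\leq\frac{r-p}{c_0(p+1)}.
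\end{equation}
In particular, for fixed $c\in\Z_+$, $\Lambda(p,cp)$ is bounded, and in the Beurling case it tends to zero as $p\to\infty$.

Let $F$ be a sequentially complete l.c.s.\ and let $\Omega\subseteq\R^d$ be open. For $\varphi\in C^\infty(\Omega;F)$, a continuous seminorm $q$, a set $K\subseteq\Omega$, $h>0$, and $n\geq1$, put
$$
\|\varphi\|_{K,h}=\sup_{\alpha\in\N^d}\sup_{x\in K}\frac{q(\varphi^{(\alpha)}(x))}{h^{|\alpha|}M_{|\alpha|}},\qquad [\varphi]_{K,n}=\max_{|\alpha|\leq n}\sup_{x\in K}n^{n-|\alpha|}q(\varphi^{(\alpha)}(x)).
$$
We suppress $q$ from the notation; for scalar functions it is the modulus. The space $\E^*(\Omega;F)$ consists of all $\varphi$ such that, for each $q$ and each compact $K$, $\|\varphi\|_{K,h}<\infty$ for every (some) $h$. A family in it is \emph{bounded} if, for each $q$ and each compact $K$, these numbers are bounded over the family for every (some) $h$.

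Since $n^l\leq e^nl!$, the standing assumptions show that $\varphi\in\E^*(\Omega;F)$ if and only if, for each $q$ and each compact $K$,
\begin{equation}\label{bracket}
[\varphi]_{K,n}=O(h^nM_n)\quad\text{for every (some) }h>0.
\end{equation}
The same holds uniformly for bounded families. Leibniz' rule gives, for scalar $a$,
\begin{equation}\label{leibniz}
[a\varphi]_{K,n}\leq(2/n)^n[a]_{K,n}[\varphi]_{K,n}.
\end{equation}
If $\varphi$ is holomorphic with $q(\varphi)\leq A$ on the polydiscs of radius $\varrho\leq1$ about the points of $K$, Cauchy's inequalities give
\begin{equation}\label{cauchy}
[\varphi]_{K,n}\leq A(n/\varrho)^n.
\end{equation}
Thus $\E^*(\Omega;F)$ contains the restrictions of holomorphic functions and is stable under multiplication by real analytic functions. The next estimate is the classical one for compositions; cf.\ \cite[Prop.\ 8.4.1]{Hor90}.

\begin{lemma}\label{composition}
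Let $a$ and $\sigma$ be holomorphic on the polydisc of radius $\varrho\leq1$ about $x\in\R^d$. Suppose that $|a|\leq A$, $|\sigma-\sigma(x)|\leq1$, and $\sigma$ is real at real points. If $\gamma$ is an $F$-valued smooth function near $\sigma(x)$, then
$$
[a\cdot(\gamma\circ\sigma)]_{\{x\},n}\leq A(e/\varrho)^n[\gamma]_{\{\sigma(x)\},n}.
$$
\end{lemma}
\begin{proof}
We may replace $\gamma$ by its Taylor polynomial of degree $n$ at $\sigma(x)$. Then $q(\gamma\circ\sigma)\leq(e/n)^n[\gamma]_{\{\sigma(x)\},n}$ on the polydisc, and \eqref{cauchy} applies.
\end{proof}

Call a countable family $(a_k)$ of scalar functions on an open set $O\subseteq\R^{d+1}$ \emph{analytically summable} if each point of $O$ has a complex neighborhood $U$ to which all $a_k$ extend holomorphically with $\sum_k\sup_U|a_k|<\infty$.

\begin{lemma}\label{integrals}
Let $\sigma:\Omega\to\R$ be real analytic and let $c\in\R$. Let $(a_k)$ be analytically summable on an open set containing the segments from $(x,c)$ to $(x,\sigma(x))$, $x\in\Omega$. If $(\gamma_k)$ is bounded in $\E^*(\R;F)$, then
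$$
x\mapsto\sum_k\int_c^{\sigma(x)}a_k(x,t)\gamma_k(t)\,dt
$$
belongs to $\E^*(\Omega;F)$.
\end{lemma}
\begin{proof}
With $\sigma_s=c+s(\sigma-c)$, the $k$th term is $I_k=\int_0^1(\sigma-c)\,a_k(\cdot,\sigma_s)\,(\gamma_k\circ\sigma_s)\,ds$. Let $K\subset\Omega$ be compact. By compactness, Lemma \ref{composition} applies to the integrands with a radius $\varrho$ independent of $x\in K$, $s\in[0,1]$, and $k$, and with bounds $A_k$ such that $\sum A_k<\infty$. So $[I_k]_{K,n}\leq A_k(e/\varrho)^n[\gamma_k]_{J,n}$ for a fixed compact interval $J$. Now use \eqref{bracket}.
\end{proof}

For a $(PDF)$-space $F$ we define, with $h=1/i$ ($h=N$),
\begin{equation}\label{DiN}
D_{i,N}=\{\gamma\in C^\infty(\R;F):\pi_i\gamma^{(s)}(t)\in h^sM_sB_{i,N}\text{ for }|t|\leq i,\ s\in\N\}.
\end{equation}

\begin{lemma}\label{dominated}
The sets \eqref{DiN} satisfy the assumptions of Lemma \ref{lifting} in $Y=C^\infty(\R;F)$. Dominated sets are bounded in $\E^*(\R;F)$, and $\bigcap_i\bigcup_ND_{i,N}=\E^*(\R;F)$.
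\end{lemma}
\begin{proof}
Only the inclusion $\E^{\{M_p\}}(\R;F)\subseteq\bigcup_ND_{i,N}$ is not immediate from the definitions. If $\gamma$ violates it, there are $s_N$ and $|t_N|\leq i$ with $x_N=\pi_i\gamma^{(s_N)}(t_N)/(N^{s_N}M_{s_N})\notin B_{i,N}$. For each continuous seminorm $q$ on $F_i$ there are $C,h$ with $q(x_N)\leq C(h/N)^{s_N}$. So $(x_N)$ is bounded, a contradiction.
\end{proof}

\section{Decomposition theorem for quasianalytic functions}\label{sect-dec}
In this section $F$ is any sequentially complete l.c.s. Let $\chi\in C_c^\infty(\R^d)$ with $0\leq\chi\leq1$, and put $\Sigma=\supp\chi\cap\supp(1-\chi)$. For $0<\delta\leq1$, let $W_\delta$ be the set of all $(z,w)\in\C^d\times\C^d$ such that
$$
|\Im z|,|\Im w|<\delta^2/20\qquad\text{and}\qquad\max\{\dist(\Re z,\Sigma),|\Re z-\Re w|\}>\delta.
$$

\begin{theorem}\label{decomposition}
There is a holomorphic function $R$ on $\bigcup_\delta W_\delta$, bounded on $W_\delta$ by a constant depending only on $\delta$ and $d$, with the following property. If $L$ is a compact neighborhood of $\supp\chi$ and $f$ is an $F$-valued function of class $*$ near $L$, then there is $g\in\E^*(\R^d;F)$ such that
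\begin{equation}\label{formula}
g(x)=\chi(x)f(x)+\int_LR(x,t)f(t)\,dt,\qquad x\in\R^d\setminus\Sigma.
\end{equation}
\end{theorem}

We first fix some notation. Let $E_\lambda(z)=(\lambda/\pi)^{d/2}e^{-\lambda z^2}$, where $z^2=\sum z_j^2$. We have $\int E_\lambda(z-t)\,dt=1$ and $|E_\lambda(x+iy)|=e^{\lambda|y|^2}E_\lambda(x)$. Hence, if $\theta:\R^d\to[0,1]$ is measurable and equals $c\in\{0,1\}$ on the open ball of radius $\delta\geq0$ about $\Re z$, then
\begin{equation}\label{gauss}
|E_\lambda*\theta(z)-c|\leq2^{d/2}e^{\lambda(|\Im z|^2-\delta^2/2)}.
\end{equation}
Fix a Schwartz function $\rho$ whose Fourier transform is $1$ for $|\xi|\leq2$ and $0$ for $|\xi|\geq3$. It is entire and $|\rho(z)|\leq Ce^{3|\Im z|}$. For $k\in\N$ we write $\lambda=2^k$ and set
$$
\chi_k=E_\lambda*\chi,\qquad S_k(z)=\lambda^d\rho(\lambda z)e^{-\lambda z^2},\qquad\Delta_k=S_k-S_{k-1},\qquad S_{-1}=0.
$$
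Then
\begin{equation}\label{Sk}
|S_k(z)|+|\Delta_k(z)|\leq C\lambda^de^{\lambda(4|\Im z|-|\Re z|^2/2)},\qquad|\Im z|\leq1.
\end{equation}
We shall take $g=P(1_Lf)$, where $Pu=\sum_{k\geq0}\chi_k\cdot(\Delta_k*u)$.

\begin{lemma}\label{tame}
For $v\in C_c^\infty(\R^d;F)$ the series $Pv$ converges pointwise to a smooth function, $S_k*v\to v$ uniformly, and $[Pv]_{\R^d,n}\leq C^{n+1}[v]_{\R^d,n}$ with $C$ depending only on $\chi$.
\end{lemma}
\begin{proof}
Write $\|\cdot\|$ for the supremum of $q$ over $\R^d$, $[\,\cdot\,]_n=[\,\cdot\,]_{\R^d,n}$, and $w_k=v-S_k*v$. We claim that
\begin{equation}\label{jackson}
\|w_k\|\leq C(C/\lambda)^N\max_{|\alpha|=N}\|v^{(\alpha)}\|+Ce^{-\lambda/8}\|v\|,\qquad N\in\N.
\end{equation}
By the Hahn--Banach theorem it suffices to prove this for scalar $v$. Put $\rho_\eta(x)=\lambda^d\rho(\lambda x)e^{i\lambda\eta\cdot x}$ and $v_\eta=v-\rho_\eta*v$. Then $w_k=\int v_\eta E_{\lambda/4}(\eta)\,d\eta$ and $\|v_\eta^{(\alpha)}\|\leq(1+\|\rho\|_{L^1})\|v^{(\alpha)}\|$. The region $|\eta|>1$ contributes at most $Ce^{-\lambda/8}\|v\|$. For $|\eta|\leq1$, the Fourier transform of $v_\eta$ vanishes on $|\xi|\leq\lambda$, so
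$$
v_\eta(x)=\int\rho(t)\big(v_\eta(x)-v_\eta(x-3t/\lambda)\big)\,dt.
$$
This gives $\|v_\eta\|\leq(C/\lambda)\max_j\|\partial_jv_\eta\|$. The same applies to the derivatives of $v_\eta$, and iteration proves \eqref{jackson}.

In particular $w_k\to0$ uniformly, and summation by parts yields
$$
Pv=\chi_0v+\sum_{k\geq0}(\chi_{k+1}-\chi_k)w_k.
$$
Fix $n$ and put $\mu=\max\{\lambda,n\}$. For $|\beta|\leq n$ we have
\begin{equation}\label{two}
\|w_k^{(\beta)}\|\leq C^{n+1}\mu^{|\beta|-n}[v]_n,\qquad\|(\chi_{k+1}-\chi_k)^{(\beta)}\|\leq C^{n+1}\lambda^{-1/2}\mu^{|\beta|}.
\end{equation}
For $\lambda\leq n$ the first estimate follows from $\|S_k\|_{L^1}\leq\|\rho\|_{L^1}$. For $\lambda>n$, apply \eqref{jackson} to $v^{(\beta)}$ with $N=n-|\beta|$ and use $e^{-\lambda/8}\leq N!(8/\lambda)^N\leq(8n/\lambda)^N$. For the second estimate, note that $|\chi_k(x+iy)-\chi(x)|\leq C\lambda^{-1/2}e^{\lambda|y|^2}$ because $\chi$ is Lipschitz. Thus $|\chi_{k+1}-\chi_k|\leq C\lambda^{-1/2}e^{2dn}$ on polydiscs of radius $n/\mu$ about real points, and Cauchy's inequalities apply.

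By \eqref{two} and Leibniz' rule, $[(\chi_{k+1}-\chi_k)w_k]_n\leq C^{n+1}2^{-k/2}[v]_n$, which can be summed over $k$. The term $\chi_0v$ is covered by \eqref{leibniz} and \eqref{cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decomposition}]
STEP 1: The kernel. For $c\in\{0,1\}$ consider
$$
R^c(z,w)=\sum_{k\geq0}(\chi_k(z)-c)\Delta_k(z-w).
$$
Let $(z,w)\in W_\delta$. Suppose that either $|\Re z-\Re w|>\delta$, or $\dist(\Re z,\Sigma)>\delta$ and $\chi(\Re z)=c$. By \eqref{gauss} and \eqref{Sk}, the $k$th term is then bounded by $C\lambda^de^{-\lambda\delta^2/20}$, with $C$ independent of $\chi$. In the first case $R^0=R^1$, because $S_k(z-w)\to0$. Hence $R^0$ and $R^1$ patch to a holomorphic function $R$ with the required bounds.

STEP 2: Regularity of $g=P(1_Lf)$. Outside $\supp\chi$ we have $g=\int_LR(\cdot,t)f(t)\,dt$, which extends holomorphically. Let $K$ be a compact subset of the interior of $L$. By \cite[Thm.\ 1.4.2]{Hor90} there are smooth functions $0\leq\kappa_n\leq1$, supported in $L$ and equal to $1$ on a fixed neighborhood of $K$, with $[\kappa_n]_{\R^d,n}\leq(Cn)^n$. Near $K$,
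$$
g=P(\kappa_nf)+\int_LR(\cdot,t)(1-\kappa_n(t))f(t)\,dt.
$$
The last term is holomorphic on a fixed complex neighborhood of $K$, where its seminorm is at most $C\sup_Lq(f)\leq Cn^{-n}[f]_{L,n}$. Lemma \ref{tame}, \eqref{leibniz}, and \eqref{cauchy} give $[g]_{K,n}\leq C^{n+1}[f]_{L,n}$. By \eqref{bracket}, $g\in\E^*(\R^d;F)$.

STEP 3: The formula. Let $x\notin\Sigma$ and $c=\chi(x)$. The $l$th partial sum of $g(x)$ equals
$$
c\,S_l*(1_Lf)(x)+\int_L\sum_{k\leq l}(\chi_k(x)-c)\Delta_k(x-t)f(t)\,dt.
$$
If $c=1$, then $x$ is interior to $L$, and $S_l*(1_Lf)(x)\to f(x)$ by Lemma \ref{tame} and \eqref{Sk}. Letting $l\to\infty$ proves \eqref{formula}.
\end{proof}

\begin{corollary}\label{splitting}
Let $f$ be an $F$-valued function of class $*$ near a compact set $K\subset\R^d$.
\begin{itemize}
\item[$(i)$] There are $g\in\E^*(\R^d;F)$ and a disc $B\subset F$ such that $f-g$ extends to an $X_B$-valued holomorphic function on a complex neighborhood of $K$.
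\item[$(ii)$] If $K=K'\cap K''$ with $K',K''$ compact, then $f=f_1+f_2$ near $K$, where $f_1$ is of class $*$ near $K'$ and $f_2$ is of class $*$ near $K''$.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Theorem \ref{decomposition} with $\chi=1$ on an open set $U\supseteq K$ and with $L$ in the domain of $f$. Let $B$ be the disc generated by $f(L)$. The mapping $a\mapsto\int_Laf$ is continuous from $C(L)$ to $X_B$, so $(i)$ follows from \eqref{formula}.

On $U$ we have $f=g+\sum_kb_k$, where $b_k=(1-\chi_k)(\Delta_k*(1_Lf))$ is entire and $X_B$-valued. The compact sets $K'\setminus U$ and $K''\setminus U$ are disjoint. Choose a continuous $\theta:\R^d\to[0,1]$ that is $0$ near the first and $1$ near the second, and put $\theta_k=E_\lambda*\theta$. Near each $x\in K'$ either $\chi=1$ or $\theta=0$. By \eqref{gauss} and \eqref{Sk} there is $\delta>0$ such that
$$
\|\theta_k(z)b_k(z)\|_{X_B}\leq C\lambda^de^{\lambda(6|\Im z|-\delta^2/2)}
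$$
for complex $z$ near $x$. So $\sum\theta_kb_k$ is holomorphic near $K'$. Likewise $f_2=\sum(1-\theta_k)b_k$ is holomorphic near $K''$. Take $f_1=g+\sum\theta_kb_k$.
\end{proof}

\section{Interpolation by vector-valued quasianalytic functions}\label{sect-int}
We say that $F$ has the \emph{$*$-interpolation property} if for every sequence $(y_n)_{n\geq1}$ in $F$ there is $\gamma\in\E^*(\R;F)$ with $\gamma(n)=y_n$ for all $n\geq1$. A $(PLS)$-space satisfies $(A_*)$ if
$$
\forall i\ \exists j\geq i\ \forall k\geq j\ \exists N\ \forall L\quad\forall H>0\ (\exists H>0)\quad\exists K,C
$$
such that, for all $y'\in F_i'$ and all $p,r\in\N$ with $\Lambda(p,r)\geq H$,
\begin{equation}\label{A}
\|y'\|^*_{j,L}\leq C\big(e^r\|y'\|^*_{i,N}+e^{-p}\|y'\|^*_{k,K}\big).
\end{equation}
For a $(DFS)$-space we use the constant spectrum, and the indices $i,j,k$ disappear.

By a \emph{co-echelon $(DFS)$-space} we mean a space
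$$
k(a)=\varinjlim_N\{y\in\C^\N:\sup_\nu|y_\nu|/a_N(\nu)<\infty\},
$$
where $0<a_N\leq a_{N+1}$ and $a_N(\nu)/a_{N+1}(\nu)\to0$ as $\nu\to\infty$. Its dual norms are $\sum_\nu|y'_\nu|a_N(\nu)$, so \eqref{A} becomes
\begin{equation}\label{AK}
a_L(\nu)\leq C\big(e^ra_N(\nu)+e^{-p}a_K(\nu)\big),\qquad\nu\in\N.
\end{equation}

\begin{theorem}\label{interpolation}\leavevmode
\begin{itemize}
\item[$(i)$] An ultrabornological $(PLS)$-space with the $*$-interpolation property satisfies $(A_*)$.
\item[$(ii)$] A $(PLS)$-space satisfying $(A_{\{M_p\}})$ is ultrabornological and has the $\{M_p\}$-interpolation property.
\item[$(iii)$] A co-echelon $(DFS)$-space satisfying $(A_{(M_p)})$ has the $(M_p)$-interpolation property.
\item[$(iv)$] For every Beurling class $(M_p)$ there is a $(DFS)$-space that satisfies $(A_{(M_p)})$ and does not have the $(M_p)$-interpolation property.
\end{itemize}
\end{theorem}

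We need three lemmas. The proof of the first is Bang's argument \cite{Bang}.

\begin{lemma}\label{bang}
Let $T,h_0>0$. For every $H>0$ there are $h,C>0$ (for every $h>0$ there are $H,C>0$) such that, for $\psi\in C^\infty([0,T])$ and $\Lambda(p,r)\geq H$,
$$
|\psi(T)|\leq C\big(e^r\|\psi\|_{\{0\},h_0}+e^{-p}\|\psi\|_{[0,T],h}\big).
$$
\end{lemma}
\begin{proof}
Suppose first that $\|\psi\|_{[0,T],h}\leq1$ and put $b(t)=\|\psi\|_{\{t\},eh}$. Let $b(t)\leq e^{-l}$ with $l\in\Z_+$, and let $0\leq\tau\leq1/(ehm_l)$ with $t+\tau\leq T$. For $s<l$, Taylor's formula gives
$$
|\psi^{(s)}(t+\tau)|\leq e^{-l}\sum_{j=0}^{l-s}(eh)^{s+j}M_{s+j}\frac{\tau^j}{j!}\leq e^{-l}(eh)^sM_s\,e^{ehm_l\tau}.
$$
For $s\geq l$ we have $|\psi^{(s)}|\leq e^{-l}(eh)^sM_s$ everywhere. Hence $b(t+\tau)\leq e^{1-l}$. By iteration, $b(0)\leq e^{-r}$ implies $|\psi(T)|\leq e^{-p}$ whenever $\Lambda(p,r)\geq ehT$.

Choose $c\in\Z_+$ with $e^{c-1}\geq h_0/h$. Then $b(0)\leq e^{-r}$ as soon as $\|\psi\|_{\{0\},h_0}\leq e^{-cr}$. By homogeneity we obtain, for every $\psi$,
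$$
|\psi(T)|\leq e^{cr}\|\psi\|_{\{0\},h_0}+e^{-p}\|\psi\|_{[0,T],h}\qquad\text{if }\Lambda(p,r)\geq ehT.
$$
We apply this with $\lfloor r/c\rfloor$ in place of $r$ and use \eqref{Lambda}. In the Roumieu case, $H=ehT+c/c_0$ works. In the Beurling case take $h=H/(2eT)$. Then $\Lambda(\lfloor r/c\rfloor,r)\leq H/2$ for all $r\geq r_0$, say, and a smaller $r$ may be raised to $r_0$ at the cost of $C=e^{r_0}$.
\end{proof}

Let $Q=\{z\in\C:\Re z<-1,\ |\Im z|<1/4\}$.

\begin{lemma}\label{peak}
There are entire functions $\psi_r$, $r\in\Z_+$, with $\psi_r(0)=1$ and $|\psi_r|\leq3e^{-2r}$ on $Q$, having the following property. For every $h>0$ there are $H,C>0$ (for every $H>0$ there are $h,C>0$) such that $\|\psi_r\|_{\R,h}\leq Ce^{p/2}$ whenever $\Lambda(p,r)\leq H$.
\end{lemma}
\begin{proof}
For $l\geq1$ put $h_l=1/l$ ($h_l=4^lh_0$ with $h_0$ large) and $H_l=2^{-l-2}h_l$. There are constants $C_l$ with
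$$
(2^le^{32})^ss!\leq C_lh_l^sM_s,\qquad s\in\N.
$$
Since $h_l\to0$ ($H_l\to\infty$), it suffices to treat the pairs $(h_l,H_l)$.

Fix $r$ and let $p_l$ be the least $p\in\N$ with $\Lambda(p,r)\leq H_l$. Let $u_a$ be the uniform probability distribution on $[-a,a]$; its derivative is a measure of total variation $1/a$. Let $\mu_l$ be the convolution of $p_l$ copies of $u_a$ with $a=2^{-l-2}/p_l$, and of the $u_{1/(h_lm_j)}$ with $p_l<j\leq r$. It is supported in $[-2^{-l-1},2^{-l-1}]$. We have $(2^{l+2}p_l)^s\leq2^{(l+3)s}s!\,e^{p_l/2}$. Differentiating each of the first $s$ factors once, we see that for $s\leq r$ the measure $\mu_l^{(s)}$ has total variation at most $C_le^{p_l/2}h_l^sM_s$.

The infinite convolution $\mu=\mu_1*\mu_2*\cdots$ is an even probability measure on $[-1/2,1/2]$. Define $\psi_r=2E_{32r}*\mu*1_{[0,\infty)}$. By symmetry $\psi_r(0)=1$, and \eqref{gauss} with $\delta=1/2$ gives the bound on $Q$. For $s\leq r$ we have $|\psi_r^{(s)}|\leq2C_le^{p_l/2}h_l^sM_s$ on $\R$. For $s>r$, \eqref{gauss} with $\delta=0$ and Cauchy's inequalities give $|\psi_r^{(s)}|\leq3e^{32r}s!\leq3C_lh_l^sM_s$.
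\end{proof}

\begin{lemma}\label{summation}
Let $F$ be a $(PDF)$-space and let $A_i\subset F_i$ be discs. Suppose that for all $y\in F$ and $n\geq1$ there is $g\in\E^*(\R;F)$ with $g(0)=y$ such that, for $i\leq n$, the restriction of $\pi_ig$ to $(-\infty,-1)$ extends to a bounded holomorphic function $Q\to X_{A_i}$. Then $F$ has the $*$-interpolation property. In particular, every Fr\'echet space has it.
\end{lemma}
\begin{proof}
Let $g_n$ correspond to $y_n$ and $n$, and put
$$
\gamma_n(t)=\Big(\frac tn\Big)^{\nu_n}\,\frac{\sin\pi(t-n)}{\pi(t-n)}\,g_n(t-n).
$$
If $\nu_n\in\N$ is large, then for each $i\leq n$ the extension of $\pi_i\gamma_n$ to $\{|\Re z|<n-1,\ |\Im z|<1/4\}$ takes values in $2^{-n}A_i$. Hence $\gamma=\sum\gamma_n$ converges pointwise, and on $(1-i,i-1)$ the function $\pi_i\gamma$ differs from $\sum_{n<i}\pi_i\gamma_n$ by a holomorphic function. So $\gamma\in\E^*(\R;F)$, and $\gamma(n)=y_n$. For a Fr\'echet space, take Banach spaces $F_i$, their unit balls $A_i$, and constant functions $g$.
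\end{proof}

\begin{proof}[Proof of Theorem \ref{interpolation}$(i)$]
Fix $i$ and choose $j$ and $N_0$ satisfying \eqref{retakh}. Let $G=\prod_{L\geq1}X_{B_{j,L}}$. For each $z=(z_L)\in G$ choose $\gamma_z\in\E^*(\R;F)$ with
$$
\pi^j_iz_L-\pi_i\gamma_z(L)\in B_{i,N_0},\qquad L\geq1.
$$
By Lemma \ref{dominated}, $G_0=\{z:\gamma_z\in D_{i,N}\}$ is non-meagre for some $N\geq N_0$. Let $k\geq j$ and $L$ be given. We use Lemma \ref{bang} with $T=L$ and $h_0=N$.

\emph{Beurling case}: Given $H$, take $h$ from that lemma and an integer $l\geq\max\{k,L,1/h\}$. Choose $K'$ such that $G_1=\{z\in G_0:\gamma_z\in D_{l,K'}\}$ is non-meagre.

\emph{Roumieu case}: Take $l=\max\{k,L\}$ and choose $K'$ and $G_1$ in the same way. Then take $H$ from the lemma for $h=K'$.

In both cases choose $K$ with $\pi^l_k(B_{l,K'})\subseteq B_{k,K}$. Lemma \ref{bang}, applied to $\langle y',\pi_i\gamma_z\rangle$, shows that every $z\in G_1$ satisfies
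$$
|\langle y',\pi_i^jz_L\rangle|\leq(C+1)\big(e^r\|y'\|^*_{i,N}+e^{-p}\|y'\|^*_{k,K}\big),\qquad y'\in F_i',\ \Lambda(p,r)\geq H.
$$
The set of all $z\in G$ satisfying these inequalities is closed, absolutely convex, and non-meagre. It is therefore a neighborhood of zero, which gives \eqref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interpolation}$(ii)$]
Using \eqref{A} for a single pair $(p,r)$, we see from Proposition \ref{ub} that $F$ is ultrabornological.

STEP 1: For every $i$ there are $j>i$ and a disc $B_i\subset F_i$ such that, for every bounded $B\subset F_j$, there are a disc $D\subset F$ and $H>0$ with
\begin{equation}\label{primal}
\pi_i^j(B)\subseteq e^rB_i+e^{-p}\pi_i(D)\qquad\text{whenever }\Lambda(p,r)\geq H.
\end{equation}
Indeed, discs in $(DFS)$-spaces are compact, so \eqref{A} and the bipolar theorem give $\pi_i^j(B_{j,L})\subseteq C(e^rB_{i,N}+e^{-p}\pi_i^k(B_{k,K}))$. If $k$ and then $N$ are taken large enough, Lemma \ref{bddretakh} places the right-hand side in $C'e^rB_{i,N}+e^{-p}\pi_i(D)$. Since $\Lambda(r-c,r)\leq c/m_1$, the constant $C'$ is removed by increasing $H$.

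Passing to a subsequence of the spectrum, we may assume that $j=i+1$. Let $D_i$ and $H_i$ correspond to $B=B_{i+1}$ in \eqref{primal}. Let $A_i$ be a disc containing $B_i+\pi_i(D_1+\dots+D_{i-1})$.

STEP 2: Simultaneous approximation. Fix $y\in F$ and $n\geq1$. Let $D$ and $H$ correspond to $i=n$ and $B=\{\pi_{n+1}y\}$. Write $\tau(p,H)$ for the least $r$ with $\Lambda(p,r)\geq H$. Given $p\in\N$, define
$$
r_n=\tau(p,H),\qquad r_i=2\tau(2r_{i+1},H_i),\quad i=n-1,\dots,1.
$$
Then $p<r_n<\dots<r_1$. The number $r(p)=r_1$ is non-decreasing in $p$, and by \eqref{Lambda} we have $\Lambda(p,r(p))\leq H'$ with $H'$ independent of $p$.

By \eqref{primal} there is $v_n\in y+e^{-p}D$ with $\pi_nv_n\in e^{r_n}B_n$. Suppose that $\pi_{i+1}v_{i+1}\in e^{r_{i+1}}B_{i+1}$. Then \eqref{primal} for the pair $(2r_{i+1},r_i/2)$ gives
$$
v_i\in v_{i+1}+e^{-r_{i+1}}D_i\qquad\text{with}\qquad\pi_iv_i\in e^{r_i}B_i.
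$$
The final vector $x_p=v_1$ satisfies
$$
y-x_p\in e^{-p}(D+D_1+\dots+D_{n-1}),\qquad\pi_ix_p\in e^{r(p)}A_i\quad(i\leq n).
$$

STEP 3: Put $x_{-1}=0$ and $g(t)=\sum_{p\geq0}\psi_{r(p)}(t)(x_p-x_{p-1})$. The sequence $e^p(x_p-x_{p-1})$ is bounded, and Lemma \ref{peak} gives $h$ with $\|\psi_{r(p)}\|_{\R,h}\leq Ce^{p/2}$. Hence $g\in\E^{\{M_p\}}(\R;F)$ and $g(0)=y$. For $i\leq n$, the image under $\pi_i$ of the $p$th term has norm at most $6e^{-r(p)}\leq6e^{-p}$ in $X_{A_i}$ on $Q$. So Lemma \ref{summation} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interpolation}$(iii)$]
Take $N$ from $(A_{(M_p)})$ and let $y\in k(a)$. We may assume that $|y_\nu|\leq a_L(\nu)$ with $L\geq N$. Put
$$
r_\nu=1+\lfloor\log(a_L(\nu)/a_N(\nu))\rfloor,\qquad g(z)=(\psi_{r_\nu}(z)y_\nu)_\nu.
$$
Then $g(0)=y$ and $|g(z)_\nu|\leq3a_N(\nu)$ on $Q$. By Lemma \ref{summation} it remains to show that $g$ is of class $(M_p)$ on $\R$.

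Given $h$, take $H$ from Lemma \ref{peak}. Choose $K\geq L$ and $C$ such that \eqref{AK} holds whenever $\Lambda(p,r)\geq H/2$. Let $p_\nu$ be the least $p$ with $\Lambda(p,r_\nu)\leq H$, and fix $c\in\N$ with $e^c\geq2eC$. If $p_\nu\geq1$ and $r_\nu$ is large, then $\Lambda(p_\nu-1,r_\nu-c)\geq H/2$. For this pair the first term on the right of \eqref{AK} contributes at most $a_L(\nu)/2$, so $e^{p_\nu}a_L(\nu)\leq2eCa_K(\nu)$. For the remaining $\nu$, the numbers $p_\nu$ are bounded. Lemma \ref{peak} now gives $\|\psi_{r_\nu}y_\nu\|_{\R,h}\leq C'a_K(\nu)$ for all $\nu$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interpolation}$(iv)$]
Assign distinct positive integers $p$ to the triples $(n,l,s)\in\Z_+^3$ with $n<l$. For each triple let $r$ be least with $\Lambda(p,r)\geq1/l$. On the \emph{block} $\C^{r+1}$, with coordinates $u_0,\dots,u_r$, define
\begin{gather*}
\alpha(u)=\max\Big\{e^{-r}|u_0|,\ \max_{1\leq j\leq r}e^{-j}|u_j-u_0|\Big\},\qquad\beta_K(u)=\max_{0\leq j\leq r}e^{j(1-1/K)}|u_j|,\\
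\nu_K(u)=\begin{cases}\alpha(u),&1\leq K\leq n,\\ \max\{\alpha(u),|u_0|\},&n<K\leq l,\\ \max\{\alpha(u),\beta_K(u)\},&K>l,\end{cases}\qquad|u|_K=e^{Kp}\nu_K(u).
\end{gather*}
Let $E$ be the space of families of vectors, one in each block, for which the sums $\|\cdot\|_K$ of the norms $|\cdot|_K$ are all finite. Since $|\cdot|_{K+1}\geq e^p|\cdot|_K$, it is a Fr\'echet--Schwartz space. Let $F=E'$.

STEP 1: $F$ satisfies $(A_{(M_p)})$ with $N=1$. Given $L$ and $H$, take $K>\max\{L,1/H\}$. For $u\neq0$ in a block, write $|u|_L=e^x|u|_1=e^{-w}|u|_K$, so that $w\geq p$. If $l\geq K$, then $\nu_L\leq e^r\nu_1$ and hence $x\leq(L+1)r$.

If $l<K$, we claim that $x\leq cw$ for an integer $c$ depending only on $K$. Normalize $\nu_L(u)=1$, so that $\beta_K(u)\leq e^w$, and put $j_0=\lceil K^2(w+1)\rceil$. For $j_0\leq j\leq r$ we have $e^{j(1-1/L)}|u_j|\leq e^{w-j/K^2}\leq1/e$. For $j<j_0$ we have $|u_j|\leq|u_{j_0}|+2e^{j_0}\alpha(u)$, where $u_{j_0}$ is read as $0$ if $j_0>r$. Hence
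$$
1\leq\max\{\alpha(u),\beta_L(u)\}\leq1/e+2e^{2j_0}\alpha(u).
$$
This gives $x\leq Lp+2j_0+2$ and proves the claim.

Suppose now that $|u|_L>e^{r'}|u|_1+e^{-p'}|u|_K$ with $p',r'\in\N$. Then $r'<x$ and $p'>w\geq p$. If $l\geq K$, then $\Lambda(p',r')\leq\Lambda(p,(L+1)r)\leq1/K+o(1)$ as $p\to\infty$. If $l<K$, then $\Lambda(p',r')\leq\Lambda(p',cp')=o(1)$. So $\Lambda(p',r')<H$ outside finitely many blocks. On those blocks $|\cdot|_L\leq C|\cdot|_1$. Summation over all blocks yields \eqref{A}.

STEP 2: Interpolation fails. Let $y_n\in F$ be the sum of the coordinates $u_0$ over all blocks with first index $n$; note that $|y_n|\leq\|\cdot\|_{n+1}$. Suppose that $\gamma\in\E^{(M_p)}(\R;F)$ interpolates $(y_n)$. Bounded subsets of $F$ are equicontinuous. So there are $n$ and $C$, and for each $h$ there are $K_h$ and $C_h$, such that
$$
\|\langle\gamma,u\rangle\|_{\{0\},1}\leq C\|u\|_n,\qquad\|\langle\gamma,u\rangle\|_{[0,n],h}\leq C_h\|u\|_{K_h},\qquad u\in E.
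$$
Fix $l>\max\{n,K_1\}$. Take $h$ from Lemma \ref{bang} for $T=n$, $h_0=1$, and $H=1/(2l)$, and put $c=\max\{l,K_{h^4}\}$.

The unit vectors $\mathbf e_0,\dots,\mathbf e_r$ of the block $(n,l,s)$ satisfy $\nu_l(\mathbf e_j)=e^{-j}$ and $\nu_K(\mathbf e_j)\leq e^j$ for all $K$. From $\|\cdot\|_{[0,n],h}\leq\|\cdot\|_{[0,n],1}^{3/4}\|\cdot\|_{[0,n],h^4}^{1/4}$ we get $\|\langle\gamma,\mathbf e_j\rangle\|_{[0,n],h}\leq C'e^{cp-j/2}$. Thus $\Phi=\langle\gamma,\mathbf e_0+\dots+\mathbf e_r\rangle$ satisfies
$$
\Phi(n)=1,\qquad\|\Phi\|_{\{0\},1}\leq Ce^{np-r},\qquad\|\Phi\|_{[0,n],h}\leq3C'e^{cp},
$$
with constants independent of $s$. As $s\to\infty$ we have $p\to\infty$, and \eqref{Lambda} shows that $r/p\to\infty$ and that eventually $\Lambda((c+1)p,r-(n+1)p)\geq1/(2l)$. Lemma \ref{bang} then gives $1=O(e^{-p})$, a contradiction.
\end{proof}

\section{The Cousin problem}\label{sect-Cousin}
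\subsection{Equivalence with interpolation}
We can now state the main result. Here $H^p(\mathcal M,\cdot)$ denotes the \v Cech cohomology of the covering $\mathcal M$.

\begin{theorem}\label{main}
For a $(PDF)$-space $F$ the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $H^p(\mathcal M,\E^*(\cdot\,;F))=0$ for all $p,d\geq1$ and every open covering $\mathcal M$ of an open subset of $\R^d$.
\item[$(ii)$] For some $d\geq1$ and some non-empty open $\Omega\subseteq\R^d$, $H^1(\mathcal M,\E^*(\cdot\,;F))=0$ for every open covering $\mathcal M$ of $\Omega$.
\item[$(iii)$] $F$ has the $*$-interpolation property.
\end{itemize}
\end{theorem}

Let $\Omega\subseteq\R^d$ be open and non-empty. By Whitney's theorem on uniform approximation by real analytic functions \cite{Whitney}, there is a real analytic $\sigma:\Omega\to(0,\infty)$ such that the sets $K_n=\{\sigma\leq n\}$, $n\geq1$, are compact and non-empty. Put $V_n=\{\sigma<n\}$. The heart of the proof is the following approximation result.

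\begin{proposition}\label{runge}
Let $F$ be a $(PDF)$-space with the $*$-interpolation property. For $n\geq1$, let $f_n$ be an $F$-valued function of class $*$ near $K_{n+3}$. Then there are $g_n\in\E^*(\Omega;F)$ such that, for every $l$, the series $\sum_{n\geq l}(f_n-g_n)$ converges pointwise on $V_l$ to an element of $\E^*(V_l;F)$.
\end{proposition}
\begin{proof}
STEP 1: Lifting the values. By Corollary \ref{splitting}$(i)$ we may assume that $f_n$ is holomorphic on a complex neighborhood $U_n$ of $K_{n+3}$, with values in a Banach space $X_n$ continuously included in $F$. By nuclearity, $\mathcal O(U_n;X_n)=\mathcal O(U_n)\widehat\otimes_\pi X_n$. Grothendieck's series representation of the elements of this space \cite[Thm.\ 45.1]{Treves} gives, after shrinking $U_n$,
$$
f_n=\sum_k\phi_{n,k}\,y_{n,k},\qquad\phi_{n,k}\in\mathcal O(U_n),\qquad\sum_k\sup_{U_n}|\phi_{n,k}|\leq1,
$$
where $y_{n,k}\to0$ in $X_n$ as $k\to\infty$. The vectors $z_k=(y_{n,k})_n$ form a null sequence in $G=\prod_nX_n$. Apply Lemmas \ref{lifting} and \ref{dominated} with $Z=F^{\Z_+}$ and $T\gamma=(\gamma(n))_n$. We obtain a bounded sequence $(\gamma_k)$ in $\E^*(\R;F)$ with $\gamma_k(n)=y_{n,k}$ for all $n$ and $k$.

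STEP 2: Construction of $g_n$. Choose $\nu_n\in\Z_+$ with $(1-1/n)^{\nu_n}\operatorname{vol}(K_{n+3})\leq2^{-n}$ and put
$$
\Psi_n(x,t)=(t/n)^{\nu_n}\sum_k\phi_{n,k}(x)\gamma_k(t).
$$
By Cauchy's inequalities and $M_jM_l\leq M_{j+l}$, this function is of class $*$ near $L_n=K_{n+3}\times[0,n+1]$. Moreover, $\Psi_n(x,n)=f_n(x)$. We apply Theorem \ref{decomposition} in $\R^{d+1}$ to $\Psi_n$, with a cut-off function that is supported in the interior of $L_n$ and equals $1$ on $K_{n+2}\times[n-\frac12,n+\frac12]$. This gives a kernel $R_n$ and $G_n\in\E^*(\R^{d+1};F)$ such that
$$
G_n(x,n)=f_n(x)+\sum_k\int_0^{n+1}a_{n,k}(x,t)\gamma_k(t)\,dt,\qquad x\in V_{n+2},
$$
where
$$
a_{n,k}(x,t)=(t/n)^{\nu_n}\int_{K_{n+3}}R_n\big((x,n),(\xi,t)\big)\phi_{n,k}(\xi)\,d\xi.
$$
By the form of the sets $W_\delta$, the family $(a_{n,k})_k$ is analytically summable on
$$
O_n=\{(x,t)\in\Omega\times\R:x\in V_{n+2}\text{ or }t\neq n\}.
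$$
For every $x\in\Omega$ the segment from $(x,n+1)$ to $(x,\sigma(x))$ lies in $O_n$, because $\sigma(x)\geq n+2$ when $x\notin V_{n+2}$. By Lemma \ref{integrals},
$$
g_n(x)=G_n(x,n)+\sum_k\int_{n+1}^{\sigma(x)}a_{n,k}(x,t)\gamma_k(t)\,dt
$$
defines an element of $\E^*(\Omega;F)$. It satisfies
\begin{equation}\label{error}
g_n(x)-f_n(x)=\sum_k\int_0^{\sigma(x)}a_{n,k}(x,t)\gamma_k(t)\,dt,\qquad x\in V_{n+2}.
\end{equation}

STEP 3: Convergence. Fix $l$ and a point $(x,t)$ of $O=V_l\times(-l-1,l+1)$. Choose $0<\delta<\min\{1/2,\dist(x,\R^d\setminus V_l)\}$. There is a complex neighborhood of $(x,t)$, independent of $n\geq l+2$, on which the last variable $\zeta$ satisfies $|\zeta|<l+1\leq n-1$ and on which $((z,n),(\xi,\zeta))$ lies in the set $W_\delta$ of $R_n$ for all real $\xi$. The bound in Theorem \ref{decomposition} does not depend on the cut-off function. Hence $\sum_k\sup|a_{n,k}|\leq C_\delta2^{-n}$ on this neighborhood.

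Thus the whole family $(a_{n,k})_{n\geq l+2,\,k}$ is analytically summable on $O$. The assertion follows from \eqref{error} and Lemma \ref{integrals}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(i)\Rightarrow(ii)$ is trivial.

$(ii)\Rightarrow(iii)$: Let $(y_n)$ be a sequence in $F$. Let $\ell$ be a line that is parallel to a coordinate axis and meets $\Omega$, and let $\tau$ be a real analytic diffeomorphism of $\R$ onto a component of $\ell\cap\Omega$. Then $\sigma(\tau(n))\to\infty$. Choose an entire function $w\not\equiv0$, real on $\R$, that vanishes at these numbers, and put
$$
a(x)=w(\sigma(x))^2+\dist(x,\ell)^2,\qquad x\in\Omega.
$$
This function is real analytic. Its zero set $Z$ contains all $\tau(n)$, and it is discrete because $\sigma$ is unbounded on each component of $\ell\cap\Omega$. Put $v_{\tau(n)}=y_n$, and $v_z=0$ for the other $z\in Z$.

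Cover $\Omega$ by $\Omega_\infty=\Omega\setminus Z$ and pairwise disjoint balls $\Omega_z\subseteq\Omega$ about the points $z\in Z$. Solve the Cousin problem with data $\varphi_{z,\infty}=-\varphi_{\infty,z}=v_z/a$. On $\Omega_z\setminus\{z\}$ we have $a\varphi_\infty=v_z+a\varphi_z$. So $a\varphi_\infty$ extends to $\Phi\in\E^*(\Omega;F)$ with $\Phi(z)=v_z$. By Lemma \ref{composition}, $\gamma=\Phi\circ\tau$ is of class $*$, and $\gamma(n)=y_n$.

$(iii)\Rightarrow(i)$: Let $(\varphi_{i,j})$ be Cousin data on $\Omega$. By a solution on an open set $V\subseteq\Omega$ we mean a family $\varphi_i\in\E^*(\Omega_i\cap V;F)$ satisfying \eqref{cousin}. Adding one element of $\E^*(V;F)$ to all members of a solution gives a solution, and any two solutions on $V$ differ in this way. Solutions that agree on overlaps can be glued.

STEP 1: There is a solution near every compact subset of $\Omega$. On $\Omega_k$, the family $(\varphi_{k,i})_i$ is a solution. By induction it suffices to pass from solutions $s'$ and $s''$ near compact sets $K'$ and $K''$ to a solution near their union. By Corollary \ref{splitting}$(ii)$, $s'-s''=f_1+f_2$ near $K'\cap K''$. Then $s'-f_1$ and $s''+f_2$ agree on the intersection of sufficiently small neighborhoods of $K'$ and $K''$, and we glue them.

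STEP 2: There is a solution on $\Omega$. Let $s_n$ be a solution near $K_{n+3}$ and apply Proposition \ref{runge} to $f_n=s_{n+1}-s_n$. For each $l$,
$$
s_l-\sum_{n<l}g_n+\sum_{n\geq l}(f_n-g_n)
$$
is a solution on $V_l$, and consecutive ones agree on $V_l$. This proves $(i)$ for $p=1$.

STEP 3: Higher degrees. We use standard sheaf theory \cite[Chap.\ II]{God}. Put $\mathcal F=\E^*(\cdot\,;F)$. By the second step, $H^1(U,\mathcal F)=0$ for every open $U\subseteq\R^d$. Embed $\mathcal F$ in a flabby sheaf $\mathcal L$. Then $\mathcal L(U)\to(\mathcal L/\mathcal F)(U)$ is onto for every $U$, so $\mathcal L/\mathcal F$ is flabby too. Hence $H^p(U,\mathcal F)=0$ for all $p\geq1$ and all $U$. Leray's theorem on acyclic coverings gives $H^p(\mathcal M,\mathcal F)=0$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} uses only the following properties of the numbers $w^h_p=h^pM_p$: they increase with $h$; $w_j^hw_l^h\leq w^h_{j+l}$; a factor $C^p$ can be absorbed, up to a constant, by changing $h$; and $p!=O(w^h_p)$ for every (some) $h$. The theorem therefore also holds for the classes $\E_{\{\omega\}}$ considered in \cite{Deb}.
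\end{remark}

\subsection{Explicit criteria}
Call $F$ \emph{$*$-admissible} if it satisfies the conditions of Theorem \ref{main}.

\begin{theorem}\label{criteria}\leavevmode
\begin{itemize}
\item[$(i)$] Every Fr\'echet space is $*$-admissible.
\item[$(ii)$] An ultrabornological $(PLS)$-space, in particular a $(DFS)$-space, is $\{M_p\}$-admissible if and only if it satisfies $(A_{\{M_p\}})$.
\item[$(iii)$] A co-echelon $(DFS)$-space is $*$-admissible if and only if it satisfies $(A_*)$.
\item[$(iv)$] Every $(PLS)$-space with the dual interpolation estimate for small theta is $*$-admissible. This includes the $(DFS)$-spaces whose dual has $(\underline{DN})$.
\end{itemize}
\end{theorem}
\begin{proof}
Parts $(i)$--$(iii)$ follow from Theorem \ref{main}, Lemma \ref{summation}, and Theorem \ref{interpolation}. With the same quantifiers on $i,j,k,N,L$ as in $(A_*)$, the hypothesis of $(iv)$ provides $\theta\in(0,1)$, $K$, and $C$ such that
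$$
\|y'\|^*_{j,L}\leq C(\|y'\|^*_{i,N})^\theta(\|y'\|^*_{k,K})^{1-\theta}.
$$
This implies \eqref{A} whenever $\theta r\geq(1-\theta)p$. By \eqref{Lambda}, $F$ thus satisfies $(A_{\{p!\}})$. So every sequence in $F$ is interpolated in $\E^{\{p!\}}(\R;F)\subseteq\E^*(\R;F)$.
\end{proof}

We end with a family of spaces showing that admissibility does depend on the class.

\begin{example}
Let $(t_k)_{k\geq1}$ be positive integers with $t_{k+1}\geq2t_k$, and put $t_k=0$ for $k\leq0$. Let $F=k(a)$ with $a_N(\nu)=e^{-t_{\nu-N}}$, and put $\varepsilon_k=\Lambda(t_k,t_{k+1})$. Then \emph{$F$ is $*$-admissible if and only if $(\varepsilon_k)$ tends to zero (is bounded).}

For sufficiency take $N=1$ and $K=L+1$. If $r\geq t_{\nu-1}$ or $p\leq t_{\nu-L-1}$, then \eqref{AK} holds at $\nu$ with $C=1$. Otherwise $\Lambda(p,r)\leq\varepsilon_{\nu-L-1}+\dots+\varepsilon_{\nu-2}$. For every (some) $H$, this sum is less than $H$ except for finitely many $\nu$, and these are absorbed by $C$.

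For necessity take $L=N+3$, $\nu=k+N$, $p=t_{k-2}$, and $r=t_{k-1}$. The left side of \eqref{AK} is $e^{-t_{k-3}}$ and the right side is at most $2Ce^{-2t_{k-3}}$. So \eqref{AK} fails for large $k$, which forces $\varepsilon_{k-2}<H$.

Three consequences follow. First, since $\sum1/m_p=\infty$, every quasianalytic class has an inadmissible space of this form. Second, for $m_p=p\log(p+1)$ and $t_k=2^{2^k}$ we have $\varepsilon_k\to\log2$, so $F$ is admissible for $\{M_p\}$ but not for $(M_p)$. Third, if $p!\prec M_p$, then by \eqref{Lambda} we can let $t_{k+1}/t_k\to\infty$ so slowly that $\varepsilon_k\to0$. The space $F$ is then admissible for both $(M_p)$ and $\{M_p\}$. It is not $\{p!\}$-admissible, so $F'$ fails $(\underline{DN})$ by Theorem \ref{criteria}$(iv)$.
\end{example}

\end{document}
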